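\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\mcb}{\mathcal B}
\newcommand{\mci}{\mathcal I}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mcp}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Quadratic derivative nonlinear wave equations]{A short proof of uniqueness in the inverse problem for quadratic derivative nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhou proved that the source-to-solution map of a wave equation with a quadratic derivative nonlinear term determines the conformal class of the Lorentzian metric in a causal diamond, and under further conditions the metric itself. We give a proof that uses only energy estimates, Gaussian beams and elementary causality theory. Three beams interact with an arbitrary smooth wave, and the measurement returns the value of that wave at the interaction point. These values identify the points of the two space-times.
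\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a time oriented, globally hyperbolic metric of signature $(-,+,+,+)$ on $M=\R^{1+3}$, with gradient $\nabla_g$ and wave operator $\square_g=\dv_g\nabla_g$. We are concerned with the equation $\square_gu+w(x,u,\nabla_gu)=f$, where $w(x,u,\cdot)$ is a quadratic form on $T_xM$ depending smoothly on $(x,u)$. Wang and Zhou \cite{WZ} showed that $g$ can be recovered from measurements made near a single observer. Our purpose is to prove their theorem by a shorter and more elementary method.

We fix some notation. The chronological and causal relations are written $\ll$ and $\le$, and the corresponding futures and pasts are $I^\pm$ and $J^\pm$. We put $I(p,q)=I^+(p)\cap I^-(q)$ and $J(p,q)=J^+(p)\cap J^-(q)$. The level sets of $t=x^0$ are understood to be spacelike Cauchy surfaces, so that the forward problem is well posed on $M(T_0)=\{t<T_0\}$.

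Let $\hat\mu:[-1,1]\to M(T_0)$ be a future directed time-like geodesic, and let $p_\pm=\hat\mu(s_\pm)$ with $-1<s_-<s_+<1$. Let $V\subset M(T_0)$ be a relatively compact open neighborhood of $\hat\mu([s_-,s_+])$. For small $f\in C_0^4(V)$, the problem
\begin{equation}\label{eqsem}
\square_gu+w(x,u,\nabla_gu)=f\ \text{ in }M(T_0),\qquad u=0\ \text{ outside }J^+(\supp f)
\end{equation}
defines the source-to-solution map $L(f)=u|_V$. The question is whether $L$ determines $g$ in $I(p_-,p_+)$.

Problems of this kind were first solved by Kurylev, Lassas and Uhlmann \cite{KLU} for the nonlinear term $au^2$. General terms without derivatives were treated by Lassas, Uhlmann and Wang \cite{LUW}. The proof in \cite{WZ} follows these papers. It computes the symbol of a four-wave interaction in the calculus of paired Lagrangian distributions. It then appeals to \cite{KLU} twice, first to construct the earliest light observation sets and then to recover the space-time from them. Uhlmann and Zhang \cite{UZ} extended this approach to boundary measurements. For other nonlinear terms, Feizmohammadi, Lassas and Oksanen \cite{FLO} replaced the microlocal analysis by Gaussian beams. Their proof passes through a three-to-one scattering relation and again ends with the reconstruction theorem of \cite{KLU}.

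We identify quadratic forms with symmetric tensors. Such a tensor is \emph{null at $x$} if it vanishes on the light cone in $T_xM$, and it is a \emph{null form} if it is null at every point. Write
\[
w(x,u,\xi)=\mcn_0(\xi,\xi)+u\,\mcn_1(\xi,\xi)+u^2\mcm(\xi,\xi)+O(|u|^3|\xi|^2).
\]
The assumption on $w$ is
\begin{equation}\label{A}
\text{$\mcn_0,\mcn_1$ are null forms, and the points where $\mcm$ is not null are dense in $I(p_-,p_+)$.}\tag{A}
\end{equation}

\begin{theorem}\label{main}
For $j=1,2$, let $g^{(j)}$, $p^{(j)}_\pm$, $V^{(j)}$, $w^{(j)}$ and $L^{(j)}$ be as above, with $w^{(j)}$ satisfying \eqref{A}. Suppose that $\Phi:V^{(1)}\to V^{(2)}$ is a diffeomorphism with $\Phi(p_\pm^{(1)})=p_\pm^{(2)}$, and that $L^{(1)}(\Phi^*f)=\Phi^*L^{(2)}(f)$ for all small $f\in C_0^4(V^{(2)})$. Then the following hold.
\begin{enumerate}
\item There are a diffeomorphism $\Psi:I(p_-^{(1)},p_+^{(1)})\to I(p_-^{(2)},p_+^{(2)})$ and a smooth function $\gamma$ such that $\Psi^*g^{(2)}=e^{2\gamma}g^{(1)}$.
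\item The tensor $\Psi^*\mcm^{(2)}-e^{5\gamma}\mcm^{(1)}$ is a null form, and $\square_{g^{(1)}}e^\gamma=0$.
\item The map $\Psi$ is an isometry if $\mcm^{(1)}=\mcm^{(2)}$ when the two diamonds are identified by $\Psi$, or if both metrics are Ricci flat.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{WZ} with part (2) added. We read two of its hypotheses in the way they are used in the original proof. First, the condition that $\mcm$ is ``not null'' is applied there at every point of the diamond, while \eqref{A} asks for it only on a dense set. Second, the first alternative in (3) is worded there as equality of $\mcm^{(1)}$ and $\mcm^{(2)}$ together with independence of $x$. Tensors on two space-times can be compared only through an identification, and \cite{WZ} applies this hypothesis after reducing to $\Psi=\mathrm{id}$. Part (3) covers that case and does not need independence of $x$. If the two forms merely have the same constant matrix in coordinates that $\Psi$ does not preserve, then the argument of \cite{WZ} does not give an isometry, and we do not claim one.

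The proof rests on one observation. In the quartic term $u^2\mcm(\nabla u,\nabla u)$, three high frequency waves suffice to send a signal from a point $q$ back to $V$. The fourth wave can therefore be an arbitrary linear wave $Qf$, and the signal is proportional to $Qf(q)$. In the second space-time, the same experiment gives a finite combination of values of the wave generated by $f$. Finite speed of propagation shows that only one value occurs. This produces a point $\Psi(q)$ with
\[
Q^{(1)}f(q)=c(q)\,Q^{(2)}f(\Psi(q))\quad\text{for all }f,
\]
and the theorem follows quickly. We need no microlocal calculus, no analysis of cut or conjugate points, and no reconstruction theorem. The null forms are removed at the outset by a change of unknown, which makes the symbol cancellations of \cite{WZ} unnecessary.

Several ingredients are borrowed. Higher order linearization comes from \cite{KLU}, and the change of unknown is Nirenberg's (see \cite{Kl}). The configuration of three nearly parallel incoming rays is due to Chen, Lassas, Oksanen and Paternain \cite{CLOP}, and its version with Gaussian beams to Feizmohammadi and Oksanen \cite{FO}. For a known metric, Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT} used additional solutions to separate multiple intersection points of beams. Labeling points by the values of solutions is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS} for elliptic equations. A version up to a scalar factor, with quotients of solutions as coordinates, appears in \cite{CLLT}. Our contribution is to obtain such an embedding directly from the wave interaction when the metric is unknown (Proposition \ref{match}).

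Section \ref{asym} removes the null forms and linearizes the equation. Section \ref{secbeam} introduces the beams and shows that linear waves separate points. Section \ref{secinter} computes the interaction, and Section \ref{secinv} proves the theorem.

\section{Removal of the null forms and the asymptotic expansion}\label{asym}

We drop the superscript $(1)$, replace the superscript $(2)$ by a prime, and write $\square=\square_g$, $\nabla=\nabla_g$. We use $\Phi$ to regard $V$ as a subset of both space-times, so that $L=L'$. Passing to a component, we may assume that $V$ is connected. Norms are taken over the compact set $K=J^+(\overline V)\cap\{t\le T_0\}$.

We use the following standard facts on the forward problem \cite{BGP,Ri}. On a globally hyperbolic manifold, $\square$ has unique inverses $Q$ and $Q^*$ with $\supp Qf\subset J^+(\supp f)$ and $\supp Q^*f\subset J^-(\supp f)$. They are transposes of each other. By the energy estimates, they map $H^k_{\rm comp}$ continuously to $H^{k+1}_{\rm loc}$ for $k\ge0$. Next, let $G(x,u,\nabla u)$ be smooth and vanish to second order at $(u,\nabla u)=0$. Let $f_\eps$ be a smooth family of sources, supported in a fixed compact subset of $V$ and vanishing at $\eps=0$. For small $\eps$, the equation $\square u+G=f_\eps$ has a unique solution on $M(T_0)$ that vanishes in the far past. This solution is smooth in $(x,\eps)$ and supported in $J^+(\supp f_\eps)$.

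\begin{lemma}\label{null}
A symmetric form $\mcb$ on $T_xM$ that vanishes on a nonempty open subset of the light cone is a multiple of $g$.
\end{lemma}
\begin{proof}
Fix a unit time-like vector $e$. The function $\mcb(e+\omega,e+\omega)$ is real analytic on the unit sphere of $e^\perp$, so it vanishes identically. Its odd and even parts give $\mcb(e,\omega)=0$ and $\mcb(\omega,\omega)=-\mcb(e,e)$.
\end{proof}

In particular $\mcn_0=C_0g$ and $\mcn_1=C_1g$ with smooth functions $C_0,C_1$.

\begin{lemma}\label{local}
On $V$ we have $g=g'$, $C_0=C_0'$ and $C_1=C_1'$, and the two time orientations agree.
\end{lemma}
\begin{proof}
For real $\varphi\in C_0^\infty(V)$, put $f_\eps=\eps\square\varphi+\eps^2w(x,\eps\varphi,\nabla\varphi)$. By uniqueness, $L(f_\eps)=\eps\varphi$ for small $\eps$. Hence $L'(f_\eps)=\eps\varphi$, and therefore
\[
\eps\square\varphi+\eps^2w(x,\eps\varphi,\nabla\varphi)=\eps\square'\varphi+\eps^2w'(x,\eps\varphi,\nabla'\varphi)\quad\text{in }V.
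\]
The coefficients of $\eps$, $\eps^2$ and $\eps^3$ give the three equalities in turn. The curve $\hat\mu|_{[s_-,s_+]}$ is now time-like for $g'$ and runs from $p_-$ to $p_+$. It is future directed for $g'$, since $p_-\ll'p_+$ and there are no closed time-like curves. As $V$ is connected, the orientations agree on all of $V$.
\end{proof}

To remove the null forms, set
\[
U=F(x,u),\qquad F(x,u)=\int_0^u\exp\big(C_0(x)s+\tfrac12C_1(x)s^2\big)\,ds .
\]
Write $\nabla_xF$ and $\square_xF$ for derivatives taken with $u$ frozen. The chain rule gives
\[
\square U=F_u\,\square u+F_{uu}\,g(\nabla u,\nabla u)+2\dv\big[(\nabla_xF)(x,u)\big]-(\square_xF)(x,u).
\]
Since $F_{uu}=(C_0+C_1u)F_u$, the second term cancels the null forms in \eqref{eqsem}. Since $F=u+O(u^2)$, both $\nabla_xF$ and $\square_xF$ are $O(u^2)$. Expressing $u$ in terms of $U$ and expanding, we find that for small solutions \eqref{eqsem} is equivalent to
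\begin{equation}\label{eqU}
\square U+\sum_{k=2}^4P_k(U^k)+U^2\mcm(\nabla U,\nabla U)+R(x,U,\nabla U)=\tilde f,\qquad \tilde f=F_u(x,u)f.
\end{equation}
Here the $P_k$ are linear differential operators of \emph{first} order, and $R$ vanishes to fifth order at $(U,\nabla U)=0$.

Take real $f_1,\dots,f_4\in C_0^\infty(V)$, and let $U$ solve \eqref{eqU} with the prescribed right side $\tilde f=\sum\eps_jf_j$. The corresponding $u$ solves \eqref{eqsem} with the small source $f=\tilde f/F_u(x,u)\in C_0^\infty(V)$. The solution $u'$ with the same source equals $u$ on $V$, and $F'=F$ over $V$ by Lemma \ref{local}. Hence $U'=F'(x,u')$ solves the primed version of \eqref{eqU} with the same $\tilde f$, and $U'=U$ on $V$.

For nonempty $A\subset\{1,2,3,4\}$, let $U_A$ be the mixed derivative of $U$ at $\eps=0$ in the variables $\eps_j$, $j\in A$. Then $U_{\{j\}}=v_j:=Qf_j$. For $|A|\ge2$,
\begin{equation}\label{eqA}
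-\square U_A=\sum_\pi|\pi|!\,P_{|\pi|}\Big(\prod_{B\in\pi}U_B\Big)+\sum_{(i,j,k,l)}v_iv_j\,\mcm(\nabla v_k,\nabla v_l).
\end{equation}
The first sum runs over the partitions $\pi$ of $A$ into at least two blocks. The second runs over the permutations of $(1,2,3,4)$ and is present only when $|A|=4$. Each $U_A$ is multilinear in the sources, so we may let the $f_j$ be complex. All that we shall use from the data is Lemma \ref{local} and
\begin{equation}\label{data}
Qf=Q'f\quad\text{and}\quad U_{1234}=U'_{1234}\qquad\text{on }V.
\end{equation}

\section{The construction of Gaussian beams}\label{secbeam}

By a \emph{ray} we mean an inextendible future directed null geodesic, up to parametrization. Along a ray, $t$ increases from $-\infty$ to $\infty$. Distinct rays are nowhere tangent. If a ray $\sigma$ is parametrized with $\sigma(0)=x$, then $\sigma^+$ and $\sigma^-$ denote its parts with $s>0$ and $s<0$. We write $d$ for the Euclidean distance.

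\begin{lemma}\label{beam}
Let $\sigma$ be a ray with $\sigma(0)=x\in V$, and let $\xi(s)$ be a nonzero parallel field tangent to $\sigma$, of either time orientation. Given $\delta>0$ and a neighborhood $O\subset V$ of $x$, there are sources $f_\la\in C_0^\infty(O)$, $\la\ge1$, such that
\[
Qf_\la=e^{i\la\phi}\big(a+\la^{-1}a^{(1)}+\dots+\la^{-N}a^{(N)}\big)+O(\la^{-3})\quad\text{in }C^2(K).
\]
The amplitudes are smooth and supported in a compact set $\Gamma$ with $\Gamma\cap\sigma\subset\sigma^+$. We have $a(\sigma(s))\ne0$ when $s\ge\delta$ and $\sigma(s)\in K$. The phase is smooth near $\Gamma$ and satisfies there
\begin{equation}\label{phase}
\phi(\sigma(s))=0,\qquad\nabla\phi(\sigma(s))=\xi(s),\qquad\im\phi\ge C^{-1}d(\cdot,\sigma)^2 .
\end{equation}
The sources can be chosen so that the same statements hold for $Q'f_\la$, along the ray $\sigma'$ of $g'$ with the same initial data at $x$. The time reversed statements hold for $Q^*$.
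\end{lemma}
\begin{proof}
Decrease $\delta$ so that $\sigma([0,\delta])\subset O$. Take Fermi coordinates $(s,z)$ along a segment of $\sigma$ that starts before $x$ and ends after time $T_0$. The classical construction of Gaussian beams (\cite{Ra}, \cite[Section 4]{FO}) is valid regardless of conjugate points. It gives $u_\la=e^{i\la\phi}\sum_{n\le N}\la^{-n}a^{(n)}$, supported in an arbitrarily thin tube, such that \eqref{phase} holds, $a^{(0)}$ has no zeros on $\sigma$, and $\square u_\la=O(\la^{-3})$ in $H^4$. Apart from a cutoff in $z$, the phase and amplitudes are polynomials in $z$. Their coefficients solve ordinary differential equations in $s$ determined by the Taylor series of $g$ along $\sigma$.

Let $\chi(s)$ equal $0$ for $s\le\delta/2$ and $1$ for $s\ge\delta$. Put $f_\la=\square(\chi u_\la)-\chi\square u_\la$, which is supported in $O$ if the tube is thin. The energy estimate and Sobolev embedding give $Qf_\la-\chi u_\la=O(\la^{-3})$ in $C^2(K)$. Since $g=g'$ in $O$, the same initial values and cutoffs give the same $u_\la$ for $0\le s\le\delta$ in both space-times. They therefore give the same $f_\la$.
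\end{proof}

We call $v=Qf_\la$ a beam issued from $x$ along $\sigma$. Integrating the Gaussian in the three transversal variables gives
\begin{equation}\label{size}
\|v\|_{L^\infty}+\la^{-1}\|dv\|_{L^\infty}\le C,\qquad\|v\|_{L^2}+\la^{-1}\|dv\|_{L^2}\le C\la^{-3/4}.
\end{equation}
As $\la\to\infty$, we have $v(q)\to0$ for $q\in K\setminus\sigma^+$, while
\begin{equation}\label{point}
\la^{-|\alpha|}\p^\alpha v(q)\to a(q)\,(i\,d\phi(q))^\alpha\qquad\text{for }q\in K\cap\sigma^+,\ |\alpha|\le2.
\end{equation}
Given $q\in K\cap\sigma^+$, we always take $\delta$ so small that $a(q)\neq0$.

We need two facts from causality theory; see \cite[Propositions 4.5.10 and 6.3.1]{HE} and \cite[Chapter 14]{ON}.
\begin{itemize}
\item[(C1)] If a future directed causal curve from $p$ to $q$ has a corner or a time-like piece, then $p\ll q$.
\item[(C2)] The boundary $\p J^\pm(q)$ equals $J^\pm(q)\setminus I^\pm(q)$ and is a Lipschitz hypersurface. Each of its points other than $q$ is joined to $q$ by a ray.
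\end{itemize}
Write $y_-\ll_Vy_+$ if a future directed time-like curve in $V$ joins $y_-$ to $y_+$. For such a pair, put $I_V(y_-,y_+)=\{x:y_-\ll_Vx\ll_Vy_+\}$. This is a nonempty open subset of $I(y_-,y_+)$, and it is the same for $g$ and $g'$. If $q\in I(y_-,y_+)$, then a time-like curve in $V$ from $y_-$ to $y_+$ leaves $J^-(q)$ and enters $J^+(q)$, so it meets both boundaries. By (C2),
\begin{equation}\label{big}
\text{neither of the sets $I_V(y_-,y_+)\cap\p J^\pm(q)$ is covered by countably many smooth curves.}
\end{equation}

\begin{lemma}\label{sep}
Let $y_-\ll_Vy_+$ and $W=I_V(y_-,y_+)$.
\begin{enumerate}
\item The functionals $f\mapsto Qf(q)$ on $C_0^\infty(W)$, for $q\in I(y_-,y_+)$, are linearly independent.
\item Let $q\in I(y_-,y_+)$, and let $P$ be a real differential operator of order at most two. If $(PQf)(q)=0$ for all $f\in C_0^\infty(W\setminus\{q\})$, then $P$ is a multiple of $\square$ at $q$.
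\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\sum_{k=1}^mc_kQf(q_k)=0$ for all $f$, with distinct points $q_k$ and all $c_k\ne0$. Number the points so that $t(q_m)$ is maximal. For each $k<m$ such that some ray contains both $q_k$ and $q_m$, fix one such ray $\tau_k$. By \eqref{big}, there is $x\in W\cap\p J^-(q_m)$, $x\ne q_m$, that lies on none of the $\tau_k$. Let $\sigma$ be a ray from $x$ to $q_m$.

If $q_k\in\sigma^+$ for some $k<m$, then $q_k$ lies strictly between $x$ and $q_m$. Following $\sigma$ from $x$ to $q_k$ and then $\tau_k$ to $q_m$ gives a causal curve with a corner. Thus $x\ll q_m$, contrary to the choice of $x$. So a beam issued from $x$ along $\sigma$ tends to zero at $q_1,\dots,q_{m-1}$ and has a nonzero limit at $q_m$. This contradicts $c_m\neq0$.

(2) Consider the rays that meet $W$ and later pass through $q$. By \eqref{big}, their tangent vectors at $q$ fill a nonempty open subset $\mathcal C$ of the light cone. Apply $P$ to beams along these rays and use \eqref{point}. The second order part of $P$ vanishes on the covectors dual to $\mathcal C$, so by Lemma \ref{null} it agrees at $q$ with that of a multiple of $\square$. Since $\square Qf(q)=0$, we may subtract this multiple. This leaves $X+b$, with a vector $X$ and a number $b$. The same beams show that $g(X,\cdot)$ vanishes on $\mathcal C$. Then $g(X,\cdot)^2$ is a multiple of $g$, which forces $X=0$. Finally \eqref{point} gives $b=0$.
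\end{proof}

\section{The nonlinear interaction of Gaussian beams}\label{secinter}

For $j=1,2,3$, let $v_j=Qf_j$ be a beam issued from $x_j\in V$ along a ray $\sigma_j$. Let $v_0=Q^*f_0$ be a backward beam issued from $x_0\in V$ along $\sigma_0$. All four have the same parameter $\la$, and we denote their phases and leading amplitudes by $\phi_j$ and $a_j$. The remaining source $f_4=f\in C_0^\infty(V)$ is arbitrary and independent of $\la$, and $v_4=Qf$. For a smooth symmetric tensor $\mcb$, put
\[
\mci_\la(\mcb)=\int v_0v_4\big[v_1\mcb(\nabla v_2,\nabla v_3)+v_2\mcb(\nabla v_1,\nabla v_3)+v_3\mcb(\nabla v_1,\nabla v_2)\big]\,dV_g .
\]
The integrand is supported in $J^+(\supp f_1)\cap J^-(\supp f_0)\subset K$. The same sources define $v_j'$ and $\mci'_\la$ in the second space-time.

\begin{prop}\label{ident}
We have $\mci_\la(\mcm)-\mci'_\la(\mcm')=O(\la^{-1/2})$.
\end{prop}
\begin{proof}
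By \eqref{data}, it suffices to prove in each space-time that
\[
\int f_0\,U_{1234}\,dV_g=-4\,\mci_\la(\mcm)+O(\la^{-1/2}).
\]
Transposing the energy estimate for $Q^*$ gives $\|QP_k\psi\|_{L^2}\le C\|\psi\|_{L^2}$ for $\psi$ supported in $J^+(\overline V)$. We claim that
\[
\|U_A\|_{L^2}\le C\la^{-3/4}\qquad\text{if }|A|\le3\text{ and }A\ne\{4\}.
\]
For $|A|=1$ this is \eqref{size}. For $|A|=2,3$, each partition in \eqref{eqA} has at most one block that is not a singleton. The corresponding product therefore consists of one factor $U_B$ with $B\neq\{4\}$ and of uniformly bounded waves $v_j$. The claim follows by induction.

Now $\int f_0U_{1234}\,dV_g=\int v_0\,\square U_{1234}\,dV_g$. By \eqref{eqA}, a partition $\pi$ contributes a constant times $\int(P_{|\pi|}^tv_0)\prod_{B\in\pi}U_B\,dV_g$, where $P^t$ is the transpose of $P$. If at most one block is not a singleton, the product is $O(\la^{-3/4})$ in $L^2$ and $P_{|\pi|}^tv_0$ is $O(\la^{1/4})$ in $L^2$. Otherwise $\pi$ consists of two pairs. In that case the product is $O(\la^{-3/2})$ in $L^1$ and $P_2^tv_0$ is $O(\la)$ in $L^\infty$. Either way the contribution is $O(\la^{-1/2})$.

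In the second sum of \eqref{eqA}, a term containing $\nabla v_4$ contributes at most $C\la\|v_0\|_{L^2}\|v_i\|_{L^2}$ with $i\le3$, which is again $O(\la^{-1/2})$. The other twelve terms give $-4\,\mci_\la(\mcm)$.
\end{proof}

For vectors $\xi_1,\xi_2,\xi_3$, write $\mcp(\xi_1,\xi_2,\xi_3)=\sum_{1\le j<k\le3}\mcb(\xi_j,\xi_k)$.

\begin{prop}\label{limit}
Suppose that $\sigma_0\ne\sigma_1$. Then $Z=\sigma_0^-\cap\sigma_1^+\cap\sigma_2^+\cap\sigma_3^+$ is finite, and
\[
\lim_{\la\to\infty}\mci_\la(\mcb)=\sum_{z\in Z}\kappa_z\,Qf(z),
\]
with constants $\kappa_z$ independent of $f$. Put $\xi_j=\nabla\phi_j(z)$. Then $\kappa_z\ne0$ provided that all $a_j(z)$ are nonzero, $\xi_0+\xi_1+\xi_2+\xi_3=0$, and $\mcp(\xi_1,\xi_2,\xi_3)\ne0$.
\end{prop}
\begin{proof}
The rays $\sigma_0$ and $\sigma_1$ are nowhere tangent, so they meet only finitely often in the compact set $J(x_1,x_0)$. This set contains $Z$ and lies in the interior of $K$. Put $S=\sum_{j=0}^3\phi_j$ and $b=a_0a_1a_2a_3\,\mcp(\nabla\phi_1,\nabla\phi_2,\nabla\phi_3)$. By Lemma \ref{beam},
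\[
\mci_\la(\mcb)=-\la^2\int_Ke^{i\la S}\big(b\,v_4+O(\la^{-1})\big)\,dV_g+O(\la^{-1}),
\]
where the integrand is supported in the intersection of the four sets $\Gamma_j$. On that intersection $\im S$ is positive away from $Z$, so only small neighborhoods of the points $z\in Z$ matter. At such a point $S(z)=0$ and $dS(z)$ is real. Moreover $\im S(x)\ge C^{-1}|x-z|^2$ near $z$, because $\sigma_0$ and $\sigma_1$ are not tangent.

Substitute $x=z+\la^{-1/2}y$, so that $\la^2dx=dy$, and take out the factor $e^{i\sqrt\la\,dS(z)y}$. What remains of the integrand is dominated by $Ce^{-|y|^2/C}$. It therefore converges in $L^1(\R^4)$ to
\[
-b(z)\,v_4(z)\,|\det g(z)|^{1/2}\,e^{\frac i2S''(z)y\cdot y}.
\]
If $dS(z)\ne0$, the contribution of $z$ tends to zero by the Riemann--Lebesgue lemma. If $dS(z)=0$, it tends to $b(z)v_4(z)$ times a nonzero constant, since $\int e^{\frac i2S''(z)y\cdot y}dy=(2\pi)^2\det(-iS''(z))^{-1/2}\neq0$.
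\end{proof}

We next choose the beams so that a single prescribed point contributes.

\begin{lemma}\label{config}
Let $y_-\ll_Vy_+$ and $q\in I(y_-,y_+)$, and suppose that $\mcb$ is not null at $q$. The four beams can be chosen, with sources supported in a fixed compact subset of $W=I_V(y_-,y_+)$ and with all $x_j\in W$, so that $q\notin I^+(x_1)$, $\sigma_0'\ne\sigma_1'$, and
\[
\lim_{\la\to\infty}\mci_\la(\mcb)=\kappa\,Qf(q)\quad\text{for all }f\in C_0^\infty(V),\qquad\text{where }\kappa\ne0.
\]
\end{lemma}
\begin{proof}
By \eqref{big}, we can pick $x_1\in W\cap\p J^-(q)$ with $x_1\ne q$. Let $\sigma_1$ be a ray from $x_1$ to $q$. By \eqref{big} again, we can pick $x_0\in W\cap\p J^+(q)$ lying on neither $\sigma_1$ nor $\sigma_1'$. Let $\sigma_0$ be a ray from $q$ to $x_0$. Then $\sigma_0\ne\sigma_1$ and $\sigma_0'\ne\sigma_1'$. Also $\sigma_0^-\cap\sigma_1^+=\{q\}$. Indeed, by (C1), a common point before $q$ would give $x_1\ll q$, and a common point after $q$ would give $q\ll x_0$.

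Let $e_-$ and $e_+$ be future directed tangents of $\sigma_1$ and $\sigma_0$ at $q$, normalized by $g(e_-,e_+)=-\frac12$. For a unit vector $\omega$ orthogonal to both, the vectors
\[
\ell(r)=e_-+r\omega+r^2e_+,\qquad r\in\R,
\]
are light-like. As $r$ and $\omega$ vary, they give every light-like direction except that of $e_+$. We can therefore fix $\omega$ so that the polynomial $m(r)=\mcb(\ell(r),\ell(r))=\sum_{k=0}^4m_kr^k$ is nonzero. The light-like vectors
\[
\xi_0=-6r^2e_+,\qquad\xi_1=-3e_-,\qquad\xi_2=\ell(2r),\qquad\xi_3=2\ell(-r)
\]
have sum zero. Consequently
\begin{align*}
2\mcp(\xi_1,\xi_2,\xi_3)&=\mcb(\xi_0,\xi_0)-\sum_{j=1}^3\mcb(\xi_j,\xi_j)=36m_4r^4-9m_0-m(2r)-4m(-r)\\
&=-14m_0+2m_1r-8m_2r^2-4m_3r^3+16m_4r^4,
\end{align*}
which is nonzero for all small $r>0$. For small $r$, the rays $\sigma_2,\sigma_3$ through $q$ tangent to $\xi_2,\xi_3$ are close to $\sigma_1$. They therefore pass through points $x_2,x_3\in W$ before reaching $q$. Issue the beams from the points $x_j$, with $\nabla\phi_j(q)=\xi_j$ and $a_j(q)\ne0$. Proposition \ref{limit} now applies with $Z=\{q\}$.
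\end{proof}

The following proposition is the main step.

\begin{prop}\label{match}
Let $y_-\ll_Vy_+$ and $q\in I(y_-,y_+)$, and suppose that $\mcm$ is not null at $q$. Then there are $q'\in I'(y_-,y_+)$ and $c\ne0$ such that
\begin{equation}\label{eqmatch}
Qf(q)=c\,Q'f(q')\qquad\text{for all }f\in C_0^\infty(V).
\end{equation}
\end{prop}
\begin{proof}
Take the beams of Lemma \ref{config} with $\mcb=\mcm$. Proposition \ref{ident}, together with Proposition \ref{limit} in the second space-time, gives
\begin{equation}\label{sum}
\kappa\,Qf(q)=\sum_{z\in Z'}\kappa'_z\,Q'f(z)\qquad\text{for all }f\in C_0^\infty(V).
\end{equation}
Here $\kappa\ne0$, and $Z'$ is a finite subset of $J'(x_1,x_0)\subset I'(y_-,y_+)$.

Restrict \eqref{sum} to sources supported in $I_V(x_1,y_+)$. In either space-time, the resulting waves vanish outside the chronological future of $x_1$. So the left side vanishes, and only the points of $Z'\cap I'(x_1,y_+)$ remain on the right. By Lemma \ref{sep}(1) for $g'$ and the pair $x_1\ll_Vy_+$, we conclude that $\kappa'_z=0$ whenever $x_1\ll'z$.

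Every point $z\in Z'$ other than the earliest one satisfies $x_1\ll'z$. To see this, follow $\sigma_1'$ from $x_1$ to the earliest point, turn onto $\sigma_0'$, and apply (C1). Hence at most one term on the right of \eqref{sum} is nonzero. There is exactly one, because the left side is a nonzero functional by Lemma \ref{sep}(1).
\end{proof}

\section{Proof of the main theorem}\label{secinv}

Put $D=I(p_-,p_+)$, $D'=I'(p_-,p_+)$ and $W=I_V(p_-,p_+)$. The set $D$ is connected, since any two of its points can be reached by time-like curves in $D$ from a point of $\hat\mu$ just after $p_-$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the map $\Psi$.} Call $q\in D$ and $q'\in D'$ \emph{partners} if \eqref{eqmatch} holds for some $c\neq0$. By Lemma \ref{sep}(1), a point of either diamond has at most one partner. The constant $c$ is then unique, and it is real because we may take $f$ real.

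Take $y_-\ll_Vy_+$ on $\hat\mu$, strictly between $p_-$ and $p_+$. The sets $I(y_-,y_+)$ of this form cover $D$, and $J'(y_-,y_+)$ is a compact subset of $D'$. Suppose that $q_n\to q$ in $I(y_-,y_+)$, and that the $q_n$ have partners $q_n'\in J'(y_-,y_+)$ with constants $c_n$. We claim that every accumulation point $q'$ of $(q_n')$ is a partner of $q$. Choose $f$ with $Q'f(q')\ne0$. Along a subsequence, $c_n=Qf(q_n)/Q'f(q_n')$ converges to some $c$, and \eqref{eqmatch} passes to the limit for every source. We have $c\ne0$ because $f\mapsto Qf(q)$ is not the zero functional. This proves the claim.

By \eqref{A}, Proposition \ref{match} and the claim, every $q\in I(y_-,y_+)$ has a partner $\Psi(q)\in J'(y_-,y_+)$. The claim then shows that $\Psi$ is continuous. The two space-times play symmetric roles, so $\Psi:D\to D'$ is a homeomorphism, and
\begin{equation}\label{intertwine}
Qf=c\,\Psi^*(Q'f)\ \text{ on }D\qquad\text{for all }f\in C_0^\infty(V).
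\end{equation}
By \eqref{data}, $\Psi=\mathrm{id}$ and $c=1$ on $W$.

\smallskip
\emph{Step 2: smoothness.} Let $q'=\Psi(q)$. By Lemma \ref{sep}(2), no nonzero operator of order at most one annihilates all the waves $Q'f$ at $q'$. Hence their $1$-jets at $q'$ are arbitrary. Choose real sources $h_0,\dots,h_4$ such that $Q'h_0(q')=1$ and the four quotients $Q'h_i/Q'h_0$ are coordinates near $q'$. By \eqref{intertwine}, their compositions with $\Psi$ are the functions $Qh_i/Qh_0$, which are smooth near $q$. So $\Psi$ is smooth, and so is $c=Qh_0/\Psi^*(Q'h_0)$. By symmetry, $\Psi$ is a diffeomorphism. Since $D$ is connected, $c>0$.

\smallskip
\emph{Step 3: the conformal class.} Let $\tilde g=\Psi^*g'$ and $Pv=c\,\square_{\tilde g}(v/c)$. For $f\in C_0^\infty(W)$, identity \eqref{intertwine} gives $PQf=c\,\Psi^*f=f$. By Lemma \ref{sep}(2), $P=\beta\,\square$ on $D$ for some function $\beta$. The second order terms give $\tilde g^{-1}=\beta g^{-1}$. Both metrics have the same signature, so $\beta=e^{-2\gamma}$ with $\gamma$ smooth. This proves (1).

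Since $\square_{\tilde g}v=e^{-2\gamma}(\square v+2g(\nabla\gamma,\nabla v))$, the first order terms give $d\gamma=d\log c$. Both $\gamma$ and $\log c$ vanish on $W$, so $c=e^\gamma$. We have shown that
\begin{equation}\label{conf}
\tilde g=c^2g,\qquad\square_{\tilde g}(v/c)=c^{-3}\square v\quad\text{for all }v.
\end{equation}
Taking $v=c$ gives $\square e^\gamma=0$.

\smallskip
\emph{Step 4: the tensor $\mcm$.} Suppose that $\mcb=\mcm-c^{-5}\Psi^*\mcm'$ is not null at some $q\in D$. Choose beams by Lemma \ref{config} with $y_\pm=p_\pm$, and choose $f$ with $Qf(q)\ne0$. Then $\mci_\la(\mcb)$ has a nonzero limit. The integrands of $\mci_\la$ and $\mci'_\la$ are supported in fixed compact subsets of $D$ and $D'$, so it does not matter that $\mcb$ is defined only on $D$.

By \eqref{intertwine}, $\Psi^*v_j'=v_j/c$ for $j=1,\dots,4$. The same holds for $j=0$. Indeed, the diamonds are causally convex, hence globally hyperbolic. The map $\Psi$ is conformal and is the identity on $W$, so it preserves their causal relations. By \eqref{conf}, both $v_0$ and $c\,\Psi^*v_0'$ solve $\square v=f_0$ in $D$ with support in $J^-(\supp f_0)$, and so they coincide.

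Now pull back the integral $\mci_\la'(\mcm')$ by $\Psi$. The five waves contribute a factor $c^{-5}$, the two gradients $c^{-4}$, and the volume form $c^4$. Terms in which a derivative falls on $c$ are $O(\la^{-1/2})$ by \eqref{size}. Thus
\[
\mci'_\la(\mcm')=\mci_\la(c^{-5}\Psi^*\mcm')+O(\la^{-1/2}).
\]
Proposition \ref{ident} now gives $\mci_\la(\mcb)\to0$, a contradiction. This completes the proof of (2).

\smallskip
\emph{Step 5: the conformal factor.} If $\Psi^*\mcm'=\mcm$, then $(1-e^{5\gamma})\mcm$ is a null form by (2). By \eqref{A}, $\gamma$ vanishes on a dense subset of $D$, and hence everywhere.

Finally, suppose that both metrics are Ricci flat. In four dimensions \cite[Theorem 1.159]{Be},
\[
\Ric(e^{2\gamma}g)=\Ric(g)-2(\nabla d\gamma-d\gamma\otimes d\gamma)-\big(\square\gamma+2g(\nabla\gamma,\nabla\gamma)\big)g.
\]
Together with $\square e^\gamma=0$, this gives
\[
\nabla d\gamma=d\gamma\otimes d\gamma-\tfrac12g(\nabla\gamma,\nabla\gamma)\,g .
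\]
Along any curve, this is an ordinary differential equation for $d\gamma$ that has zero as a solution. Since $\gamma=0$ on the open set $W$ and $D$ is connected, $\gamma=0$ on $D$. This proves (3).
\end{proof}

\end{document}
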